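\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof that nine is the critical dimension for a fourth order MEMS problem with Navier conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Moradifam's theorem on the extremal solution $u^*$ of $\beta\Delta^2u-\tau\Delta u=\lambda(1-u)^{-2}$ in the unit ball $B\subset\R^N$, with $u=\Delta u=0$ on $\partial B$. The theorem says that $u^*$ is regular if $N\le8$, and singular if $N\ge9$ and $\tau/\beta$ is small. Regularity follows from an integration by parts and Jensen's inequality. Singularity follows from the second order maximum principle and two explicit functions, each given by one formula for all $N\ge9$. The proof uses no Hardy--Rellich inequality, no theory of weak solutions and no computer verification. It also gives the explicit range $\tau/\beta\le1/3$, independent of $N$.
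\end{abstract}

\section{Introduction}

Let $B$ be the unit ball of $\R^N$, fix $\beta>0$ and $\tau\ge0$, and consider for $\lambda>0$ the problem
\[
\left\{\begin{array}{cl}
\beta\Delta^2u-\tau\Delta u=\dfrac{\lambda}{(1-u)^2}&\mbox{in }B,\\[6pt]
0<u<1&\mbox{in }B,\\
u=\Delta u=0&\mbox{on }\partial B.
\end{array}\right.\tag{$P_\lambda$}
\]
It was introduced by Lin and Yang \cite{LY} to describe a pinned elastic plate in an electrostatic MEMS device. Classical solutions exist for $\lambda$ below a finite pull-in voltage $\lambda^*$. As $\lambda\nearrow\lambda^*$, the minimal solutions $u_\lambda$ increase to a function $u^*\le1$, called the extremal solution. After work of Guo and Wei \cite{GW} in low dimensions, Moradifam \cite{M} found the dimension at which $u^*$ begins to reach the value $1$. We prove his theorem in the following form.

\begin{theorem}\label{main}
Let $\beta>0$ and $\tau\ge0$.
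\begin{enumerate}
\item If $1\le N\le8$, then $\sup_Bu^*<1$.
\item If $N\ge9$ and $\tau/\beta\le\frac13$, then $\sup_Bu^*=1$.
\end{enumerate}
\end{theorem}

In \cite{M} the smallness of $\tau/\beta$ is not quantified. The proof there follows the method developed for clamped boundary conditions by D\'avila, Dupaigne, Guerra and Montenegro \cite{DDGM} and by Cowan, Esposito, Ghoussoub and Moradifam \cite{CEGM}. Its first half rests on a sharp pointwise bound for a singular $u^*$, which requires a theory of weak solutions with non-homogeneous boundary data. Its second half treats four ranges of $N$, using three Hardy--Rellich inequalities and, for $9\le N\le30$, verifications with Maple. Lai and Luo \cite{LL} applied the same method to other negative exponents. For $\tau=0$, methods that do not rely on radial symmetry give regularity for $N\le6$ \cite{CG} and for $N=7$ \cite{GW2}, but do not reach $N=8$.

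For part 1 we keep the test function used in \cite{CEGM,M}, and replace the pointwise bound by an inequality between two averages of $(1-u^*)/|x|^{4/3}$. This inequality comes from integrating the equation against a power of $|x|$.

For part 2 we keep the strategy of \cite{DDGM,CEGM,M}: comparison with a singular sub-solution shows that a regular $u^*$ would be non-degenerate, which is impossible. Our sub-solution is, up to normalization, the member $m=8/3$ of the family $w_m$ in \cite{M}. What replaces the Hardy--Rellich inequalities is the single function $|x|^{-2}-\sqrt2+\frac12|x|^2$, which is a positive super-solution of the linearized equation for every $N\ge9$. Deriving a maximum principle from a positive super-solution is a classical device \cite{PW}, and the Navier problem is also treated as a second order system in \cite{CG}. With our two functions, the required pointwise estimates reduce to the inequality of arithmetic and geometric means.

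We now fix the notation. Dividing the equation by $\beta$ and renaming $\lambda$ does not change $u^*$. So from now on $(P_\lambda)$ reads $Lu=\lambda f(u)$, where
\[
L:=\Delta^2-t\Delta=(-\Delta+t)(-\Delta),\qquad t:=\tau/\beta,\qquad f(u):=(1-u)^{-2}.
\]
We write radial functions as functions of $r=|x|$, and often use $\Delta r^a=a(a+N-2)r^{a-2}$. As in \cite{M}, we put
\[
\bar\lambda:=\frac{8}{81}(3N-2)(3N-8),\qquad H_N:=\frac{N^2(N-4)^2}{16}.
\]

\begin{definition}
A \emph{classical solution} of $(P_\lambda)$ is a solution in $C^4(\bar B)$, and $\lambda^*$ is the supremum of those $\lambda$ for which one exists. The extremal solution is \emph{regular} if $\sup_Bu^*<1$, and \emph{singular} otherwise.
\end{definition}

The inverse of $L$ under Navier conditions is $G:=(-\Delta)^{-1}(-\Delta+t)^{-1}$, where both factors carry zero Dirichlet data. By standard second order theory \cite{GT}, $G$ preserves positivity and radial symmetry, is symmetric on $L^2(B)$, and is compact on $C(\bar B)$. The classical solutions are exactly the functions $u\in C(\bar B)$ with $\max u<1$ and $u=\lambda Gf(u)$, and they are smooth on $\bar B$.

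\section{The minimal solutions and their stability}

The two lemmas of this section are well known (see \cite{LY,GW}). We include their proofs to keep the paper self-contained.

\begin{lemma}\label{branch}
We have $0<\lambda^*<\infty$. For $0<\lambda<\lambda^*$ there is a minimal classical solution $u_\lambda$. It is radial, non-increasing in $r$, non-decreasing in $\lambda$, and satisfies $-\Delta u_\lambda\ge0$.
\end{lemma}

\begin{proof}
The implicit function theorem solves $u=\lambda Gf(u)$ for small $\lambda$, and every solution satisfies $1>u\ge\lambda G1$. Hence $0<\lambda^*<\infty$.

Let $U$ be a classical solution of $(P_\mu)$ with $\mu\ge\lambda$. The radial functions $u_0=0$, $u_{n+1}=\lambda Gf(u_n)$ increase and stay below $U$. By compactness they converge uniformly to a solution $u_\lambda\le U$. Since $u_\lambda$ does not depend on $U$, it is minimal and non-decreasing in $\lambda$. Finally $-\Delta u_\lambda=\lambda(-\Delta+t)^{-1}f(u_\lambda)\ge0$, which gives $u_\lambda'\le0$.
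\end{proof}

Thus $u^*:=\lim_{\lambda\nearrow\lambda^*}u_\lambda$ is radial and non-increasing, and it is singular exactly when $u^*(0)=1$. Fix a cut-off function $\eta\in C_c^\infty(B)$ with $\eta=1$ on $B_{1/2}$.

\begin{lemma}\label{stable}
For every $\varphi\in H^2(B)\cap H^1_0(B)$,
\begin{equation}\label{stab}
2\lambda^*\int_B\frac{\varphi^2}{(1-u^*)^3}\le\int_B\big[(\Delta\varphi)^2+t|\nabla\varphi|^2\big].
\end{equation}
Moreover, $u^*<1$ for $r>0$, and $(1-u^*)^{-3}\in L^1(B)$.
\end{lemma}

\begin{proof}
Let $\lambda<\mu<\lambda^*$, $q:=\lambda f'(u_\lambda)$ and $y:=u_\mu-u_\lambda$. Convexity of $f$ gives $Ly>qy\ge0$, so $y>0$ in $B$. Let $\sigma>0$ be the minimum of the right side of (\ref{stab}) under the constraint $\int_Bq\varphi^2=1$. A minimizer satisfies $\varphi=\sigma G(q\varphi)$, and therefore $|\varphi|\le\sigma G(q|\varphi|)$. Since $G$ is symmetric,
\[
0<\int_Bqy|\varphi|\le\int_B|\varphi|\,Ly\le\sigma\int_BG(q|\varphi|)\,Ly=\sigma\int_Bqy|\varphi|.
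\]
Hence $\sigma\ge1$. Letting $\lambda\nearrow\lambda^*$, we get (\ref{stab}) by monotone convergence. The choice $\varphi=\eta$ gives $(1-u^*)^{-3}\in L^1(B_{1/2})$, and the last assertions follow because $u^*$ is non-increasing in $r$.
\end{proof}

\section{Regularity in dimensions $N\le8$}

In this section $t\ge0$ is arbitrary. We begin with the integral inequality that takes the place of a pointwise bound. Set
\[
Q(a):=a(2-a)(N-2+a)(N-4+a),\qquad\mbox{so that}\quad Q(\tfrac43)=\bar\lambda.
\]

\begin{lemma}\label{moment}
Let $N\ge3$ and $1<a<2$. If $u^*$ is singular, then
\begin{equation}\label{mom}
Q(a)\int_0^1(1-u^*)\,r^{-1-a}\,dr\le\lambda^*\int_0^1\frac{r^{3-a}}{(1-u^*)^2}\,dr.
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be smooth and radial on $\bar B$. If $b<0$, or if $b<2$ and $g(0)=0$, two integrations by parts give
\[
\int_0^1r^{1-b}\Delta g\,dr=g'(1)+(N-2+b)g(1)+b(N-2+b)\int_0^1g\,r^{-1-b}\,dr.
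\]
Fix $\lambda<\lambda^*$ and let $h:=-\Delta u_\lambda\ge0$. First take $g=u_\lambda(0)-u_\lambda$ and $b=a$. Since $g(1)\ge0$ and $g'(1)\ge0$,
\[
a(N-2+a)\int_0^1\big(u_\lambda(0)-u_\lambda\big)r^{-1-a}\,dr\le\int_0^1h\,r^{1-a}\,dr.
\]
Next take $g=h$ and $b=a-2$. Since $h(1)=0$, $h'(1)\le0$ and $-\Delta h=\lambda f(u_\lambda)-th\le\lambda^*f(u^*)$,
\[
(2-a)(N-4+a)\int_0^1h\,r^{1-a}\,dr\le\lambda^*\int_0^1f(u^*)\,r^{3-a}\,dr.
\]
Combine the two inequalities and let $\lambda\nearrow\lambda^*$. As $u_\lambda(0)\to1$, Fatou's lemma gives (\ref{mom}).
\end{proof}

We can now prove the first part of Theorem \ref{main}.

\begin{theorem}
For $1\le N\le8$ and every $t\ge0$, the extremal solution is regular.
\end{theorem}

\begin{proof}
Suppose that $u^*(0)=1$, and let first $3\le N\le8$. Put $w:=(1-u^*)/r^{4/3}$. For $0<\epsilon<\frac13$ write
\[
\langle g\rangle:=\epsilon\int_0^1g(r)\,r^{\epsilon-1}\,dr,
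\]
which is the mean of $g$ with respect to a probability measure. With $a=\frac43-\epsilon$, inequality (\ref{mom}) becomes
\begin{equation}\label{av1}
Q(\tfrac43-\epsilon)\,\langle w\rangle\le\lambda^*\langle w^{-2}\rangle.
\end{equation}

Now use $\varphi=\eta r^m\in H^2_0(B)$ in (\ref{stab}), with $m=\frac{4-N+\epsilon}{2}$. For $r<\frac12$,
\[
\frac{\varphi^2r^{N-1}}{(1-u^*)^3}=w^{-3}r^{\epsilon-1},\qquad
(\Delta\varphi)^2r^{N-1}=m^2(m+N-2)^2r^{\epsilon-1},
\]
and $m^2(m+N-2)^2=H_N+O(\epsilon)$. The integrals $\int_B|\nabla\varphi|^2$ and $\int_{B\setminus B_{1/2}}(\Delta\varphi)^2$ stay bounded as $\epsilon\to0$, and $w^{-3}$ is bounded on $[\frac12,1]$. Multiplying (\ref{stab}) by $\epsilon/|\partial B|$, we therefore obtain
\begin{equation}\label{av2}
2\lambda^*\langle w^{-3}\rangle\le H_N+O(\epsilon).
\end{equation}

By Jensen's inequality, $\langle w\rangle\ge\langle w^{-3}\rangle^{-1/3}$ and $\langle w^{-2}\rangle\le\langle w^{-3}\rangle^{2/3}$. So (\ref{av1}) and (\ref{av2}) give
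\[
2Q(\tfrac43-\epsilon)\le2\lambda^*\langle w^{-3}\rangle\le H_N+O(\epsilon).
\]
In the limit $2\bar\lambda\le H_N$, which is false for $3\le N\le8$:
\[
\begin{array}{c|cccccc}
N&3&4&5&6&7&8\\ \hline
\lfloor2\bar\lambda\rfloor&1&7&17&31&48&69\\
H_N&9/16&0&25/16&9&441/16&64
\end{array}
\]

For $N\le2$ we use the usual embedding argument (cf.\ \cite{CEGM,LL}). By Lemma \ref{stable}, the functions $f(u_\lambda)$ are bounded in $L^{3/2}(B)$. Hence $-\Delta u_\lambda=\lambda(-\Delta+t)^{-1}f(u_\lambda)$ is bounded in $W^{2,3/2}(B)\subset L^\infty(B)$, and $u_\lambda(0)-u_\lambda\le Cr^2$ uniformly in $\lambda$. Then $1-u^*\le Cr^2$, which contradicts $(1-u^*)^{-3}\in L^1(B)$.
\end{proof}

\section{Singularity in dimensions $N\ge9$}

Throughout this section $N\ge9$ and $0\le t\le\frac13$. Define
\[
c:=\frac{3N-2}{2(3N+2)}\in\Big[\frac{25}{58},\frac12\Big),\qquad\Lambda:=\frac{256}{243}\,\bar\lambda,
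\]
and
\[
V:=r^{4/3}\big(1-cr^{4/3}\big),\qquad
\psi:=\frac1{r^2}\Big(1-\frac{r^2}{\sqrt2}\Big)^2=\frac1{r^2}-\sqrt2+\frac{r^2}{2}.
\]
Both functions are positive on $(0,1]$, where they satisfy
\begin{align}
\Delta V&=\tfrac49(3N-2)\big(r^{-2/3}-r^{2/3}\big),\label{DV}\\
-\Delta\psi&=2(N-4)r^{-4}-N\ge r^{-4}.\label{Dpsi}
\end{align}
In particular $\Delta V(1)=0$. The next lemma contains all the remaining computations.

\begin{lemma}\label{pair}
For $0<r\le1$ we have $-LV\le\Lambda V^{-2}$ and $L\psi>2\Lambda V^{-3}\psi$.
\end{lemma}

\begin{proof}
Put $s:=cr^{4/3}$. From (\ref{DV}) and $r^{-2/3}-r^{2/3}\le r^{-4/3}$ we get
\[
-LV=-\Delta^2V+t\Delta V\le\bar\lambda r^{-8/3}\Big(1+\frac{3N-4+\frac92t}{3N-8}\,r^{4/3}\Big).
\]
The fraction is largest when $N=9$ and $t=\frac13$, where it equals $\frac{49}{38}<\frac{75}{58}\le3c$. Hence
\[
-V^2LV\le\bar\lambda(1+3s)(1-s)^2\le\bar\lambda\cdot\tfrac49\big(\tfrac43\big)^3=\Lambda,
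\]
by the inequality of arithmetic and geometric means for the numbers $1+3s$, $\frac32(1-s)$, $\frac32(1-s)$, whose sum is $4$. This is the first assertion.

For the second, put $\theta:=2c^3<\frac14$ and $\rho:=r^2/\sqrt2$, so that $s=\theta^{1/3}\rho^{2/3}$. The same inequality of means gives
\[
s+(1-\theta)^{1/3}(1-\rho)^{2/3}\le\frac{\theta+2\rho}{3}+\frac{(1-\theta)+2(1-\rho)}{3}=1.
\]
Thus $(1-s)^3\ge(1-\theta)(1-\rho)^2$, that is, $V^{-3}\psi\le r^{-6}/(1-\theta)$. On the other hand, (\ref{Dpsi}) gives $L\psi\ge\Delta^2\psi=8(N-4)(N-6)r^{-6}$. It remains to check that
\begin{equation}\label{num}
\frac{\Lambda}{(N-4)(N-6)}<4(1-\theta).
\end{equation}
For $N=9$ we have $\Lambda=\frac{256}{243}\cdot\frac{3800}{81}<50$ and $\theta=2(\frac{25}{58})^3<\frac16$, so $\frac{10}{3}$ lies strictly between the two sides. For $N=10$ we have $\Lambda=\frac{256}{243}\cdot\frac{4928}{81}<72$, so the left side is less than $3$. It decreases in $N$, as do $\frac{3N-2}{N-4}$ and $\frac{3N-8}{N-6}$, while the right side always exceeds $3$. This proves (\ref{num}) for all $N\ge9$.
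\end{proof}

The function $\psi$ yields a maximum principle on every ball $B_R$ with $R\le1$.

\begin{lemma}\label{max}
Let $0<R\le1$, and let $y\in C^4((0,R])$ be a bounded radial function with $r^4\Delta y\to0$ as $r\to0$. Assume that
\[
Ly\le qy\quad\mbox{on }(0,R),\qquad y(R)\le0\le\Delta y(R),
\]
where $0\le q\le2\Lambda V^{-3}$. Then $y\le0$ on $(0,R]$.
\end{lemma}

\begin{proof}
Suppose not. The quotient $y/\psi$ tends to $0$ at the origin and is non-positive at $R$, so it attains a maximum $M>0$ at some $r_0\in(0,R)$. Let $z:=M\psi-y\ge0$ and $g:=-\Delta z$. Since $z$ has a minimum at $r_0$, we have $g(r_0)\le0$. By (\ref{Dpsi}), $g(R)>0$ and $g\to+\infty$ as $r\to0$. So $g$ attains a non-positive minimum in $(0,R)$, and at that point $Lz=-\Delta g+tg\le0$. But Lemma \ref{pair} gives $Lz>Mq\psi-qy=qz\ge0$ on all of $(0,R)$, a contradiction.
\end{proof}

Two applications of this lemma prove the second part of Theorem \ref{main}.

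\begin{theorem}
For $N\ge9$ and $0\le t\le\frac13$, the extremal solution is singular.
\end{theorem}

\begin{proof}
Suppose that $\sup_Bu^*<1$. By compactness of $G$, $u_\lambda\to u^*$ uniformly, so $u^*$ is a classical solution of $(P_{\lambda^*})$. The function
\[
v:=(\Lambda/\lambda^*)^{1/3}(1-u^*)
\]
is then smooth and positive on $\bar B$, with $-Lv=\Lambda v^{-2}$ and $\Delta v(1)=0$.

We first show that $v\ge V$. Let $y:=v-V$, so that $y(0)>0$ and $\Delta y=O(r^{-2/3})$. By Lemma \ref{pair} and the convexity of $x\mapsto x^{-2}$,
\[
Ly\le\Lambda\big(V^{-2}-v^{-2}\big)\le2\Lambda V^{-3}y\quad\mbox{on }(0,1).
\]
If $y$ is negative somewhere, let $R\in(0,1]$ be a point where it attains its minimum over $[0,1]$. Then $y(R)<0$. Also $\Delta y(R)\ge0$: for $R<1$ the minimum is interior, and for $R=1$ we have $\Delta v(1)=\Delta V(1)=0$. Lemma \ref{max} gives $y\le0$ on $(0,R]$, contrary to $y(0)>0$. Hence $v\ge V$, and so
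\[
q:=\lambda^*f'(u^*)=2\Lambda v^{-3}\le2\Lambda V^{-3}.
\]

Now consider the map $(u,\lambda)\mapsto u-\lambda Gf(u)$ for radial $u\in C(\bar B)$ near $u^*$. Its derivative in $u$ at $(u^*,\lambda^*)$ is $\varphi\mapsto\varphi-G(q\varphi)$, a compact perturbation of the identity. An element $\varphi$ of the kernel is a smooth radial solution of $L\varphi=q\varphi$ with $\varphi(1)=\Delta\varphi(1)=0$. Lemma \ref{max}, applied to $\pm\varphi$ with $R=1$, shows that $\varphi=0$. So the derivative is invertible, and the implicit function theorem gives classical solutions of $(P_\lambda)$ for some $\lambda>\lambda^*$. This contradicts the definition of $\lambda^*$.
\end{proof}

\begin{remark}
The bound $\tau/\beta\le\frac13$ is used only for the first inequality of Lemma \ref{pair}, and we have not tried to optimize it. It is conjectured in \cite{M} that for $N\ge9$ the extremal solution is singular for all $\beta,\tau>0$. The argument above does not settle that conjecture.
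\end{remark}

\begin{thebibliography}{99}

\bibitem{CEGM} C. Cowan, P. Esposito, N. Ghoussoub and A. Moradifam, \emph{The critical dimension for a fourth order elliptic problem with singular nonlinearity}, Arch. Ration. Mech. Anal. 198 (2010), 763--787; arXiv:0904.2414.

\bibitem{CG} C. Cowan and N. Ghoussoub, \emph{Regularity of semi-stable solutions to fourth order nonlinear eigenvalue problems on general domains}, Calc. Var. Partial Differential Equations 49 (2014), 291--305; arXiv:1206.3471.

\bibitem{DDGM} J. D\'avila, L. Dupaigne, I. Guerra and M. Montenegro, \emph{Stable solutions for the bilaplacian with exponential nonlinearity}, SIAM J. Math. Anal. 39 (2007), 565--592; arXiv:0801.2445.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GW} Z. Guo and J. Wei, \emph{On a fourth order nonlinear elliptic equation with negative exponent}, SIAM J. Math. Anal. 40 (2008/09), 2034--2054.

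\bibitem{GW2} Z. Guo and J. Wei, \emph{Liouville type results and regularity of the extremal solutions of biharmonic equation with negative exponents}, Discrete Contin. Dyn. Syst. 34 (2014), 2561--2580.

\bibitem{LL} B. Lai and Q. Luo, \emph{Regularity of the extremal solution for a fourth-order elliptic problem with singular nonlinearity}, arXiv:1001.2063.

\bibitem{LY} F. H. Lin and Y. S. Yang, \emph{Nonlinear non-local elliptic equation modelling electrostatic actuation}, Proc. R. Soc. A 463 (2007), 1323--1337.

\bibitem{M} A. Moradifam, \emph{On the critical dimension of a fourth order elliptic problem with negative exponent}, J. Differential Equations 248 (2010), 594--616; arXiv:0905.1940.

\bibitem{PW} M. H. Protter and H. F. Weinberger, \emph{Maximum Principles in Differential Equations}, Prentice-Hall, 1967.

\end{thebibliography}

\end{document}
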